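\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}_{d,k}}

\begin{document}

\title[Stability of stochastic polynomials in total variation]
{Dimension-free stability of stochastic polynomials in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of a polynomial mapping of bounded degree in independent
random vectors is a Lipschitz function, in total variation, of the laws of the
individual vectors. The constant depends neither on the number of vectors nor on
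the coefficients. One of the two sequences satisfies Doeblin's condition, and
moments are matched up to twice the degree. No small influences, normalization
or nondegeneracy are assumed. As a consequence, the total variation invariance
principle holds for every law with finite moments and a nonzero absolutely
continuous component. For absolutely continuous laws with finite moments, weak
convergence of polynomial vectors always implies convergence in total variation,
unless the limit lies on an algebraic hypersurface.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-1}

The total variation distance between random vectors $\xi,\eta$ in $\R^k$ is
$$
\dtv(\xi,\eta):=\sup\bigl\{\E[\varphi(\xi)-\varphi(\eta)]\colon
\varphi \text{ is Borel},\ |\varphi|\le1\bigr\}.
$$
We estimate it for vectors $F(X)$, where $X=(X_1,\ldots,X_n)$ consists of
independent random vectors in $\R^N$ and $F\colon(\R^N)^n\to\R^k$ is a
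polynomial mapping of total degree at most $d$. The class of these mappings,
with $N$ fixed and $n$ arbitrary, is denoted by $\PP$.

By the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO},
the law of a multilinear polynomial with small influences is nearly determined,
in a weak metric, by two moments of the variables. Nourdin and Poly \cite{NP15}
and Bally and Caramellino \cite{BC19} carried this principle over to total
variation. Their model was Prokhorov's theorem \cite{P52}: the classical central
limit theorem holds in total variation exactly when the law of some partial sum
is \emph{nonsingular}, that is, has a nonzero absolutely continuous component.
For polynomials they assume the stronger Doeblin condition
$\mathfrak D(\omega,r,R)$ of Definition \ref{D-Doebl}, which may fail even for a
bounded density. Kosov and Zhukova \cite{KZ} sharpened the resulting estimates.
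Their theorem is our starting point, and we quote its multilinear case.
Here $d_{\rm KR}$ is the bounded Lipschitz distance, $[u]$ is the $\ell^2$ norm
of the coefficients of $u$, and $\delta(u)$ is the largest contribution of one
vector $x_i$ to $[u]^2$.

\begin{theorem}[see Theorem 4.2 in \cite{KZ}]\label{T-KZ}
Let $X$ and $Y$ be sequences of independent integrable vectors satisfying
$\mathfrak D(\omega,r,R)$. Let $f,g$ be polynomials of degree $d$, affine in
each $x_i$, whose leading homogeneous parts $u,v$ satisfy $[u]=[v]=1$. Then
$$
\dtv\bigl(f(X),g(Y)\bigr)\le C\bigl[d_{\rm KR}\bigl(f(X),g(Y)\bigr)\bigr]^{\frac1{d+1}}
+12d\,e^{-c/\delta(u)}+12d\,e^{-c/\delta(v)},
$$
where $C,c>0$ depend only on $d,N,\omega,r,R$.
\end{theorem}

Bounds of this kind pass through the smoothness of the law of the polynomial.
They therefore need a normalization and lose a power that depends on the degree.
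They also need small influences and Doeblin's condition for both sequences.
Our main result has none of these restrictions. It is stated in terms of the
absolute pseudomoment
$$
\|\mu-\nu\|_s:=\int_{\R^N}(1+|z|)^s\,|\mu-\nu|(dz).
$$

\begin{theorem}\label{T-main}
Let $d,k,N\in\mathbb N$, $s>2d$ and $\omega,r,R>0$. There is a number
$C=C(d,k,N,s,\omega,r,R)$ with the following property. Let $X_1,\ldots,X_n$ be
independent with laws $\mu_i$, and let $Y_1,\ldots,Y_n$ be independent with laws
$\nu_i$. Assume that each $Y_i$ satisfies $\mathfrak D(\omega,r,R)$, that
$\|\mu_i-\nu_i\|_s<\infty$, and that $\int z^\gamma\,d(\mu_i-\nu_i)=0$ for
$|\gamma|\le2d$. Then, for every $F\in\PP$,
\begin{equation}\label{main}
\dtv\bigl(F(X),F(Y)\bigr)\le C\max_{1\le i\le n}\|\mu_i-\nu_i\|_s .
\end{equation}
\end{theorem}

The obvious bound has a sum in place of the maximum, and the samples $X$ and $Y$
themselves are typically almost mutually singular for large $n$. Thus, whatever
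the sample size, $k$ polynomials of degree $d$ detect a moment-preserving change
of the law only a bounded factor better than a single observation does, up to
the weight in $\|\cdot\|_s$. Pseudomoment estimates are classical for sums (see
\cite{Zol}). We know of no earlier bound of the form \eqref{main} for general
nonlinear polynomials, even with $k=1$ and Gaussian $Y_i$. A related result is
due to Hsieh et al.\ \cite{HKK}. They allow dependent variables, but add noise
and treat special symmetric statistics.

No smoothness is required of the vectors $X_i$. This lets us replace every
nonsingular law by a Doeblin law, for all polynomials simultaneously.

\begin{corollary}\label{C-Doebl}
For every nonsingular law $\mu$ on $\R^N$ and all $d,k\in\mathbb N$, $\eps>0$,
there is a law $\nu$ satisfying Doeblin's condition such that
$\dtv(F(X),F(Y))\le\eps$ for all $n$ and all $F\in\PP$, where
$X\sim\mu^{\otimes n}$ and $Y\sim\nu^{\otimes n}$.
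\end{corollary}

We deduce a theorem of Prokhorov's type for polynomial vectors. Write
${\rm Inf}_i(F):=\E|F(X)-\E_{X_i}F(X)|^2$.

\begin{theorem}\label{T-conv}
Let $d\ge2$, and let $X_1,X_2,\ldots$ be independent with a common law $\mu$
having finite moments of all orders. Let $F_n\in\PP$, and let $F_n(X)$ converge
in distribution to a vector $\xi$ at which no nonzero polynomial of degree at
most $d^{k-1}$ vanishes almost surely. Assume that either

{\rm(a)} $\mu$ is absolutely continuous, or

{\rm(b)} $\mu$ is nonsingular and $\max_i{\rm Inf}_i(F_n)\to0$.

\noindent Then $\xi$ has a density and $\dtv(F_n(X),\xi)\to0$.
\end{theorem}

For $k=1$ the assumption on $\xi$ says only that $\xi$ is not constant.
Assertion (a) was known for Gaussian variables \cite{NP13,NNP}, for Gamma and
Beta variables with $k=1$ \cite{NP16}, and for log-concave vectors
\cite{Kos18,KZ26}. For bounded densities, Kosov \cite{Kos26} obtained set
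estimates and a sufficient condition for absolute continuity of two-dimensional
polynomial vectors. Assertion (b) removes Doeblin's condition from the invariance
principles of \cite{NP15,BC19,KZ} and extends them to vectors (Corollary
\ref{C-inv}). Remark \ref{R-conv} shows that absolute continuity is necessary in
(a), and that Prokhorov's original condition does not suffice in (b).

Theorem \ref{T-main} rests on the following fact. Among $n$ vectors with a fixed
smooth law there is always one that can be replaced, with $2d$ moments preserved,
at a cost $O(n^{-\tau})$, where $\tau>1$. After conditioning on the new vector we
again have a polynomial mapping of degree at most $d$, now in $n-1$ smooth
vectors. So Lindeberg's replacement scheme, run in an adaptively chosen order,
produces a convergent series. To find the vector, we approximate an arbitrary
bounded function of $F$ by a function of boundedly many polynomials with a smooth
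joint law. Such decompositions were introduced by Kane \cite{Kane,Kane2} and
developed in \cite{DKK}. Lemmas \ref{L-dec} and \ref{L-ibp} are versions of
their results, adapted to our setting. Our argument gives no explicit constant in
\eqref{main} and no rate in Theorem \ref{T-conv}.

Section \ref{sect-2} fixes notation and lists the known results that we use.
Sections \ref{sect-3} and \ref{sect-4} construct the decomposition and the
approximation of test functions. In Section \ref{sect-5} we replace one vector,
and in Section \ref{sect-6} we prove Theorem \ref{T-main}. The convergence
theorems are proved in Section \ref{sect-7}.

\section{Notation and auxiliary results}\label{sect-2}

\begin{definition}\label{D-Doebl}
A random vector in $\R^N$, or its law, satisfies $\mathfrak D(\omega,r,R)$ if the
law dominates $\omega$ times the Lebesgue measure on a ball of radius $r$ whose
center has norm at most $R$.
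\end{definition}

For a signed measure $\sigma$ we write $\|\sigma\|$ for its total variation and
$F_*\sigma$ for its image under $F$. Let $\mathcal M$ be the class of signed
measures on $\R^N$ that have $\|\sigma\|_s<\infty$ and annihilate all polynomials
of degree at most $2d$.

The arguments $x_1,\ldots,x_n\in\R^N$ of a polynomial are called \emph{blocks}.
For $f=\sum_\alpha f_\alpha x^\alpha$, where $\alpha=(\alpha_1,\ldots,\alpha_n)$
and $\alpha_i\in\mathbb Z_+^N$, put
$$
[f]^2:=\sum_\alpha f_\alpha^2,\qquad
\delta_i(f):=\sum_{\alpha\colon\alpha_i\ne0}f_\alpha^2,\qquad
\delta(f):=\max_i\delta_i(f).
$$
For degrees at most $D$ we have $\sum_i\delta_i(f)\le D[f]^2$ and
$[fg]\le C(D)[f][g]$.

We often use a crude comparison of norms. For $n\ge2$, the space of polynomials
of degree at most $D$ has dimension at most $n^{C}$. Hence $[f]$, the largest
coefficient, the supremum over $[-1,1]^{Nn}$ and the Gaussian $L^2$ norm agree up
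to factors $n^{C}$, with $C=C(D,N)$. A substitution $x\mapsto y+\lambda x$ with
$|y_i|\le n$ and $1/n\le\lambda\le1$ changes these norms by factors of the same
kind.

For a law $\mu$ with all moments finite, define a linear operator by
$$
W_\mu x^\alpha:=\prod_{i\colon\alpha_i\ne0}
\Bigl(x_i^{\alpha_i}-\int z^{\alpha_i}\,\mu(dz)\Bigr).
$$
It preserves the leading homogeneous part, so it is invertible.

\begin{lemma}\label{L-W}
If $\deg f\le D$ and $2\le p<\infty$, then
$\|W_\mu f\|_{L^p(\mu^{\otimes n})}\le C[f]$. If $\mu$ is nonsingular, then also
$\|W_\mu f\|_{L^2(\mu^{\otimes n})}\ge c[f]$ and
$c\,\delta_i(f)\le{\rm Inf}_i(W_\mu f)\le C\delta_i(f)$. The positive constants
depend only on $\mu,D,p$.
\end{lemma}

\begin{proof}
Group the monomials by the last block they contain. The groups are martingale
differences, so the upper bound follows from Burkholder's inequality by induction
on $D$. Monomials involving different sets of blocks have orthogonal images. For
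a fixed set of blocks, the Gram matrix of the images is a principal submatrix of
a tensor power of the covariance matrix of $(z^\gamma)_{1\le|\gamma|\le D}$ under
$\mu$. This covariance matrix is positive definite when $\mu$ is nonsingular,
which gives the lower bound. For the influences, apply both bounds to the part of
$f$ with $\alpha_i\ne0$.
\end{proof}

Below, $G$ is a standard Gaussian vector and $\|p\|_2^2:=\E p(G)^2$. We use the
following standard facts on Gaussian polynomials of degree at most $D$, all with
dimension-free constants (see \cite{Nual,CW}). Their $L^q$ norms, $q<\infty$, are
equivalent. Multiplication, the map $(p,p')\mapsto\langle\nabla p,\nabla p'\rangle$
and the Ornstein--Uhlenbeck operator $\mathcal L$ are bounded in $\|\cdot\|_2$.
For $p\ne0$,
\begin{equation}\label{CW}
P\bigl(|p(G)|\ge\tfrac12\|p\|_2\bigr)\ge c,\qquad
P\bigl(|p(G)|\le\eps\|p\|_2\bigr)\le C\eps^{1/D}.
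\end{equation}

A \emph{form} is a homogeneous polynomial, and a \emph{proper product} is a
product of two forms of positive degrees. For a form $u$, let $\rho_L(u)$ be the
distance in the norm $[\,\cdot\,]$ from $u$ to the set of sums of at most $L$
proper products of the same degree as $u$. For linear $u$ this is $[u]$.

\begin{theorem}[see Proposition 11 in \cite{Kane}]\label{T-Kane}
For $j\in\mathbb N$ and $M>0$ there is $C=C(j,M)$ such that the following holds.
Let $p$ have degree at most $j$, let $u$ be its homogeneous part of degree $j$,
and let $\|p\|_2\le1$. If $0<\eps<1$ and $P(|\nabla p(G)|<\eps)>\eps^M$, then
there are at most $C$ proper products $a_lb_l$ of degree $j$ with
\begin{equation}\label{Kane}
\Bigl[u-\sum_la_lb_l\Bigr]\le C\eps^{1/2},\qquad [a_l][b_l]\le C\eps^{-1/2}.
\end{equation}
\end{theorem}

This is Kane's statement with $c=1/2$, written for leading parts. The norm of the
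projection of $p$ onto the $j$th Wiener chaos is comparable to $[u]$, and the
case $j=1$ is trivial.

\begin{theorem}[see Theorem 1.7 in \cite{KZ26}]\label{T-lc}
Let $d\ge2$, let $V$ be a log-concave random vector, and let $f$ be a polynomial
mapping of degree at most $d$ with values in $\R^k$. Suppose that the Gram matrix
in $L^2$ of the monomials $f(V)^\gamma$, $0\le|\gamma|\le d^{k-1}$, has all its
eigenvalues in $[1/A,A]$. Then
$$
\dtv\bigl(f(V),f(V)+h\bigr)\le C(d,k,A)\,|h|^{\frac1{k(d-1)+1}}
\qquad\forall h\in\R^k.
$$
\end{theorem}

The hypothesis in \cite{KZ26} consists of two-sided bounds on the variances of
the components and a lower bound on the covariance determinant of the nonconstant
monomials in the standardized components. It follows from the hypothesis above.
Theorem \ref{T-lc} is used only in the proof of Theorem \ref{T-conv}.

\begin{lemma}\label{L-mom}
Let $\pi$ be an absolutely continuous law with bounded support and let
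$M\in\mathbb N$. There are $\eps_0,C>0$ such that, if $0\le\pi^0\le\pi$ and
$\|\pi-\pi^0\|\le\eps\le\eps_0$, then some law $\pi'\le(1+C\eps)\pi^0$ has the
same moments as $\pi$ up to order $M$ and satisfies $\|\pi'-\pi\|\le C\eps$.
\end{lemma}

\begin{proof}
Take $\pi'=(1+Q)\pi^0$ with $\deg Q\le M$. The moment conditions form a linear
system for $Q$. Its right-hand side is $O(\eps)$, and its matrix is within
$O(\eps)$ of the invertible Gram matrix of the monomials under $\pi$. Hence
$|Q|\le C\eps$ on the support of $\pi$.
\end{proof}

Finally, we fix a reference law. Let $\beta$ be the law of
$\sum_{l\ge1}4^{-l}\bar G_l$, where the $\bar G_l$ are independent and $\bar G_l$
is a standard Gaussian vector in $\R^N$ conditioned to have norm at most $2^l$.
Then $\beta$ has a bounded density supported in the unit ball. Removing the
conditioning in the $l$th term shows that, for $\lambda=4^{-l}$,
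\begin{equation}\label{beta}
\|\beta-{\rm Law}(U+\lambda G)\|\le C(N)\,e^{-1/(4\lambda)},
\end{equation}
where $U$ is independent of $G$ and $|U|\le1$. We write $W:=W_\beta$.

\section{Regular families of polynomials}\label{sect-3}

The terms of a short sum of proper products may be much larger than the sum. We
first remove such cancellation at the price of a small error.

\begin{lemma}\label{L-border}
Let $u$ be a form of degree $j$ on $(\R^N)^n$ with $[u]\le1$ that is a sum of $L$
proper products. Then, for $0<\eps<1/(2Nn)$, there are at most $C$ proper
products satisfying \eqref{Kane}, where $C=C(j,L)$.
\end{lemma}

\begin{proof}
Let $T(y^1,\ldots,y^j)$ be the symmetric multilinear form with
$T(x,\ldots,x)=u(x)$. Then $\|T\|_2\le1$. Moreover, $T$ is a sum of at most
$L':=2^jL$ products of two multilinear forms in complementary nonempty sets of
arguments. The gradient of $T$ vanishes wherever all these factors vanish.

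Let $G^1,\ldots,G^j$ be independent standard Gaussian vectors. Define
$Z^1,\ldots,Z^j$ in turn as follows. Substitute $Z^1,\ldots,Z^{t-1}$ into the
factors whose last argument is $y^t$, and let $Z^t$ be the orthogonal projection
of $G^t$ onto the common kernel of the resulting linear forms. Then
$\nabla T(Z^1,\ldots,Z^j)=0$. Each kernel has codimension at most $2L'$. So for
$0<\eta\le1$, conditionally on the past, the event
$$
|G^t-Z^t|\le\eta,\qquad|Z^t|\le2\sqrt{Nn}
$$
has probability at least $c\eta^{2L'}$. On the intersection of these $j$ events,
$|\nabla T(G^1,\ldots,G^j)|\le C(Nn)^{j/2}\eta$. Taking $\eta=c\,\eps^{1+j/2}$, we
see that $T$ satisfies the hypothesis of Theorem \ref{T-Kane} with some
$M=M(j,L)$. Apply that theorem and put $y^1=\ldots=y^j=x$. This substitution
increases $[\,\cdot\,]$ by a factor of at most $C(j)$.
\end{proof}

In the next definition and the two lemmas after it, all polynomials are defined
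on $(\R^N)^n$ and depend on $n$, which runs over an infinite set of integers.
The number of polynomials and the bounds on their degrees do not depend on $n$.
Inequalities are meant for all large $n$, and we pass to subsequences freely.
A number or a polynomial is \emph{moderate} if its norm is at most $n^C$ for some
fixed $C$. A form is \emph{decomposable} if it is a sum of boundedly many proper
products.

\begin{definition}
Let $0<\kappa<1/2$. A family of forms $u_1,\ldots,u_m$ of positive degrees with
$[u_a]=1$ is \emph{$\kappa$-regular} if, for all fixed $j$ and $L$ and all large
$n$,
$$
\rho_L\Bigl(\sum_{\deg u_a=j}t_au_a\Bigr)\ge n^{-\kappa}\max_{\deg u_a=j}|t_a|
\qquad\forall t\in\R^m .
$$
We then write $q:=(Wu_1,\ldots,Wu_m)$. The \emph{weighted degree} of a polynomial
on $\R^m$ is computed by giving the $a$th variable the weight $\deg u_a$.
\end{definition}

\begin{lemma}\label{L-dec}
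Let $f_1,\ldots,f_S$ be moderate polynomials with $\deg f_b\le D_b$, and let
$0<\kappa<1/2$, $K>0$. Along a subsequence, there are a $\kappa$-regular family of
forms of degrees at most $\max_bD_b$ and polynomials $h_b$ of weighted degrees at
most $D_b$ such that $[f_b-h_b(q)]\le n^{-K}$ for all $b$.
\end{lemma}

\begin{proof}
We use induction on $j:=\max_bD_b$, the case $j=0$ being trivial. For each $b$
with $D_b=j$, let $v_b$ be the homogeneous part of $f_b$ of degree $j$. We
maintain at most $S$ forms $u_a$ of degree $j$ with $[u_a]=1$, moderate weights
$\Lambda_a$, and representations
\begin{equation}\label{rep}
v_b=\sum_a\lambda_{ba}u_a+w_b+e_b,\qquad
|\lambda_{ba}|\le C\Lambda_a,\quad[e_b]\le Cn^{-K-1},
\end{equation}
with $w_b$ decomposable. Initially $u_a=v_a/[v_a]$ and $\Lambda_a=[v_a]$, zero
forms being omitted. Whenever $\Lambda_a\le n^{-K-1}$ along a subsequence, we move
the terms containing $u_a$ into the errors $e_b$.

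Suppose that the current family is not $\kappa$-regular. Along a subsequence,
$[\sum_at_au_a-w]\le n^{-\kappa}$ for some decomposable $w$ and some $t$ with
$\max_a|t_a|=1$. Put $\theta:=n^{-\kappa/S}$. One of the intervals
$[\theta^{l+1},\theta^l)$, $0\le l<S$, contains none of the numbers $|t_a|$.
With $I:=\{a\colon|t_a|\ge\theta^l\}$, the form $e:=\sum_{a\in I}t_au_a-w$
satisfies $[e]\le S\theta^{l+1}$. Choose $a\in I$ maximizing $|t_a|/\Lambda_a$,
and substitute
$$
u_a=t_a^{-1}\Bigl(e+w-\sum_{a'\in I\setminus\{a\}}t_{a'}u_{a'}\Bigr)
$$
into \eqref{rep}. The coefficient of $u_{a'}$ changes by at most
$C\Lambda_a|t_{a'}/t_a|\le C\Lambda_{a'}$. So \eqref{rep} persists, with a larger
$C$, when $u_a$ is replaced by $e/[e]$ and $\Lambda_a$ by $\theta\Lambda_a$.
If $e=0$, we delete $u_a$. Each step multiplies a moderate weight by
$n^{-\kappa/S}$ or deletes a form. The process therefore ends, after finitely many
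steps, with a $\kappa$-regular family, which may be empty.

The forms $w_b$ are moderate by \eqref{rep}. Apply Lemma \ref{L-border} to their
normalizations, with $\eps$ a large negative power of $n$. We obtain
$$
f_b=\sum_a\lambda_{ba}Wu_a+\sum_lw'_{bl}w''_{bl}+g_b+e_b',\qquad
[e_b']\le Cn^{-K-1}.
$$
Here the $w'_{bl}w''_{bl}$ are boundedly many proper products of degree $j$ with
moderate factors, and $g_b$ is moderate of degree less than $j$. Apply the
induction hypothesis, with a sufficiently large exponent in place of $K$, to all
$w'_{bl},w''_{bl},g_b$ and to the $f_b$ with $D_b<j$. The new forms have degrees
less than $j$, so the union of the two families is $\kappa$-regular.
\end{proof}

Call a polynomial \emph{$d$-generated} if it is a polynomial, with arbitrary
coefficients, in boundedly many polynomials of degree at most $d$. The next lemma
is the reason why the number of moments in Theorem \ref{T-main} does not depend
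on $k$.

\begin{lemma}\label{L-deg}
If $f_1,\ldots,f_S$ in Lemma \ref{L-dec} are $d$-generated, then the regular
family can be chosen to consist of forms of degree at most $d$.
\end{lemma}

\begin{proof}
Put $D:=\max_bD_b$, and consider a regular family whose largest degree $j$
satisfies $d<j\le D$. Let $h$ have weighted degree at most $D$, and let $f$ be
$d$-generated of degree at most $D$. We claim that
\begin{equation}\label{deriv}
[(\partial_ah)(q)]\le n^{C}[h(q)-f]\quad\text{if }\deg u_a=j,
\qquad C=C(D,N).
\end{equation}
Fix $x\in[-1,1]^{Nn}$. The homogeneous part of degree $j$ of the polynomial
$y\mapsto(h(q)-f)(x+y)$ has norm at most $n^C[h(q)-f]$. Expand $h$ by Taylor's
formula at $q(x)$, and do the same for the polynomial expressing $f$ through its
generators. The terms of order at least two contribute a decomposable form of
degree $j$, with a number of products bounded uniformly in $x$. Since $j>d$, the
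terms of order one contribute exactly
$$
\sum_{\deg u_a=j}(\partial_ah)(q(x))\,u_a(y).
$$
Regularity gives $|(\partial_ah)(q(x))|\le n^{C+1}[h(q)-f]$ on the whole cube,
and \eqref{deriv} follows.

Write $q=(q',q'')$, where $q''$ collects the components of degree $j$. Apply
\eqref{deriv} to $h_b$ and $f_b$, and then repeatedly with $f=0$. This gives
$[(\partial^\gamma h_b)(q)]\le n^{CD}[h_b(q)-f_b]$ for every nonzero multi-index
$\gamma$ in the variables $q''$. Since
$$
h_b(q',0)=\sum_\gamma\frac{(-q'')^\gamma}{\gamma!}\,(\partial^\gamma h_b)(q),
$$
discarding $q''$ multiplies the errors by at most $n^{C'}$, where $C'=C'(D,N)$.
It remains to start from Lemma \ref{L-dec} with $K+C'D$ in place of $K$ and to
discard the highest degree at most $D$ times.
\end{proof}

In the following lemma it is essential that the exponent $C_0$ does not depend on
the number of polynomials.

\begin{lemma}\label{L-ibp}
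For $d,m\in\mathbb N$ there is $L=L(d,m)$ such that the following holds. Let
$p=(p_1,\ldots,p_m)$ consist of Gaussian polynomials of degrees $d_a\in[1,d]$,
with leading parts $v_a$ and with $\|p_a\|_2\le1$. Suppose that, for some
$\eta\in(0,1]$,
$$
\rho_L\Bigl(\sum_{d_a=j}t_av_a\Bigr)\ge\eta\max_{d_a=j}|t_a|
\qquad\text{for all }j\text{ and }t .
$$
Let $\Psi$ be smooth, with $|\Psi|\le1$ and derivatives of polynomial growth. Then,
for every polynomial $V$ and $|\gamma|\le2d+1$,
$$
\bigl|\E[(\partial^\gamma\Psi)(p(G))V(G)]\bigr|\le C(d,m,\deg V)\,\eta^{-C_0}\|V\|_2,
\qquad C_0:=4(2d+1)8^d .
$$
\end{lemma}

\begin{proof}
Put $\varsigma:=\min_{|t|=1}|\sum_at_a\nabla p_a(G)|$ and $M:=8(2d+1)+1$. We first
prove that, for some $c=c(d,m)>0$,
\begin{equation}\label{sing}
P(\varsigma<\eps)\le\eps^M\qquad\text{for }0<\eps\le c\,\eta^{8^d}.
\end{equation}
Let $\theta_j:=8^{j-d-1}$ and $M':=M+m+1$. Let $E$ be the event that the Jacobian
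matrix of $p$ has operator norm at most $\eps^{-\theta_1}$. By the equivalence of
moments, $P(E^c)\le\eps^{M'}$.

Fix a unit vector $t$. Let $j$ be the largest degree with
$\max_{d_a=j}|t_a|\ge\eps^{\theta_j}$; it exists if $c$ is small. Put
$p_t:=m^{-1/2}\sum_{d_a\le j}t_ap_a$, so that $\|p_t\|_2\le1$. On $E$, the
inequality
\begin{equation}\label{net}
\Bigl|\sum_at_a\nabla p_a(G)\Bigr|\le2\eps^{1-\theta_1}
\end{equation}
implies
$|\nabla p_t(G)|\le2\eps^{1-\theta_1}+\eps^{8\theta_j-\theta_1}<\eps^{6\theta_j}$.
Suppose that $P(|\nabla p_t(G)|<\eps^{6\theta_j})>\eps^{M'}$. Then, by Theorem
\ref{T-Kane}, the leading part of $p_t$ has $\rho_L\le C\eps^{3\theta_j}$ for a
suitable $L=L(d,m)$. By hypothesis, however, it has
$\rho_L\ge m^{-1/2}\eta\,\eps^{\theta_j}\ge m^{-1/2}\eps^{2\theta_j}$. This is
impossible if $c$ is small. So $E$ and \eqref{net} hold together with probability
at most $\eps^{M'}$.

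Fix an $\eps$-net of the unit sphere with at most $(3/\eps)^m$ points. On
$E\cap\{\varsigma<\eps\}$, inequality \eqref{net} holds at some point of the net.
A union bound gives \eqref{sing}. In particular,
$\E\varsigma^{-(M-1)}\le C\eta^{-2C_0}$.

Let $(\Gamma^{ab})$ be the inverse of the matrix
$(\langle\nabla p_a,\nabla p_b\rangle)$, so that $|\Gamma^{ab}|\le\varsigma^{-2}$.
Gaussian integration by parts (see \cite[Section 2.1]{Nual}) gives
$$
\E[(\partial_a\Psi)(p)V]=-\sum_b\E\Bigl[\Psi(p)\bigl(V\Gamma^{ab}\mathcal Lp_b
+\langle\nabla(V\Gamma^{ab}),\nabla p_b\rangle\bigr)\Bigr].
$$
After $|\gamma|$ applications, $\Psi(p)$ is multiplied by a sum of boundedly many
terms. Each term is a product of at most $2|\gamma|$ entries $\Gamma^{ab}$ and a
polynomial of norm at most $C\|V\|_2$. The Cauchy--Schwarz inequality yields the
assertion. To justify the integrations by parts, add $\zeta G'$ to $p$, with $G'$
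an independent standard Gaussian vector in $\R^m$, and let $\zeta\to0$. This adds
$\zeta^2$ to $\varsigma^2$.
\end{proof}

\section{Approximation of test functions}\label{sect-4}

The components of $F$ may be algebraically dependent, or nearly so. Then a Borel
function of $F$ cannot be approximated by Lipschitz functions of $F$ with
controlled constants. We show that it can be so approximated by functions of
other polynomials.

\begin{lemma}\label{L-alg}
There is $C=C(d,k)$ with the following property. For every nonconstant $F\in\PP$
there are tuples $H=(H_1,\ldots,H_\ell)$, $1\le\ell\le k$, and
$B=(B_1,\ldots,B_S)$, $S\le C$, such that:

{\rm(i)} each $H_a$ and $B_b$ has degree at most $C$, has largest coefficient of
modulus one, and is a polynomial in at most $C$ polynomials of degree at most $d$;

{\rm(ii)} some $\ell\times\ell$ minor $J$ of the Jacobian matrix of $H$ equals
$cB_1$ with $c\ge1/C$;

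{\rm(iii)} for each $e\in\{-1,1\}^S$ there is a Borel mapping
$\Xi_e\colon\R^\ell\to\R^k$ such that $F(x)=\Xi_e(H(x))$ whenever $e_bB_b(x)>0$
for all $b$.
\end{lemma}

\begin{proof}
The maximal rank of the Jacobian matrix of a tuple of polynomials equals its
transcendence degree. We shall use the following count:
\begin{equation}\label{count}
\begin{gathered}
\text{polynomials of degree at most $t$ with Jacobian rank at most $\ell$}\\
\text{span a space of dimension at most }\tbinom{t+\ell}{\ell}.
\end{gathered}
\end{equation}
Indeed, restrict them to an affine subspace of dimension at most $\ell$ on which
the maximal rank is unchanged. On the algebra they generate, restriction is a
surjection between finitely generated domains of equal transcendence degree.
Hence it is injective, and \eqref{count} follows.

Let $F_1,\ldots,F_\ell$ be a maximal algebraically independent set of components
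of $F$. Choose $t$, bounded in terms of $d$ and $k$, with
$m:=\binom{t+\ell}{\ell}>\binom{dt+\ell-1}{\ell-1}$. The polynomials of degree at
most $t$ in $F_1,\ldots,F_\ell$ form a space of dimension $m$. In the coefficient
matrix of a basis of this space, select an $m\times m$ minor of largest modulus.
By Cramer's rule there is a basis $v_1,\ldots,v_m$ whose coefficients are at most
one in modulus and form the identity matrix at the $m$ selected monomials.

Set to zero every scalar variable that occurs in none of these monomials (a
similar reduction is used in \cite{Kos26}). What remains belongs to a fixed
compact set of linearly independent $m$-tuples of polynomials of degree at most
$dt$ in $mdt$ variables. By \eqref{count}, each tuple in this set has a nonzero
$\ell\times\ell$ Jacobian minor. By compactness, some such minor has a coefficient
of modulus at least $1/C$. The same coefficient occurs in the corresponding minor
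$J$ for $v_1,\ldots,v_m$. Let $H$ consist of the $\ell$ polynomials involved in
$J$, and let $B_1$ be the normalization of $J$. Note that $J$ is a polynomial in
$F_1,\ldots,F_\ell$ and their derivatives in $\ell$ variables.

Now fix $a\le k$. The tuple $(H,F_a)$ has $\ell+1$ members and Jacobian rank
$\ell$. By \eqref{count}, there is a nonzero polynomial $A(h,y)$ of degree at most
$C$ with $A(H,F_a)=0$. Among these choose one of least degree $g$ in $y$. Then
$g\ge1$, since $H$ is algebraically independent. By minimality, the polynomials
$(\partial_y^jA)(H,F_a)$, $1\le j\le g$, are nonzero. Normalize them and add them
to $B$.

At a point $x$ where none of them vanishes, $F_a(x)$ is a root of the polynomial
$A(H(x),\cdot)$ of degree $g$. By Thom's lemma \cite[Section 2.1]{BPR}, a real
root of a nonzero polynomial is determined by the signs of all the derivatives at
that root. So $F_a(x)$ is a semialgebraic function of $H(x)$ and the signs of the
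$B_b(x)$. Doing this for every $a$ gives (iii).
\end{proof}

\begin{lemma}\label{L-test}
There is $K_0=K_0(d,k,N)$ such that the following holds for $n\ge K_0$. Let
$F,H,B$ be as in Lemma \ref{L-alg} and put $\Phi:=(H,B)$. There is a set $I_0$ of
at most $K_0$ indices such that, for every Borel function $\varphi$ with
$|\varphi|\le1$, some $\psi\in C_b^\infty$ with $|\psi|\le1$ and
$|\nabla\psi|\le n^{K_0}$ satisfies
$$
\bigl|\E\varphi(F(\xi))-\E\psi(\Phi(\xi))\bigr|\le n^{-2}
$$
for all random vectors $\xi$ of the form $\xi_i=z$, $\xi_l=y_l+\lambda G_l$ for
$l\ne i$. Here $i\notin I_0$, $|z|\le n$, $|y_l|\le1$ and $1/n\le\lambda\le1$ are
nonrandom.
\end{lemma}

\begin{proof}
For each $b$, select a monomial $x^\alpha$ maximizing $|B_{b,\alpha}|n^{2|\alpha|}$.
Then $|B_{b,\alpha}|\ge n^{-C}$. Let $I_0$ consist of the blocks that occur in
these monomials or contain one of the $\ell$ variables of differentiation in $J$.
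For $i\notin I_0$, the substitution $x_i=z$ changes the coefficient of $x^\alpha$
by at most
$$
|B_{b,\alpha}|\sum_{\gamma\in\mathbb Z_+^N\setminus\{0\}}n^{-|\gamma|}
\le\tfrac12|B_{b,\alpha}|.
$$
Hence $\|B_b(\xi)\|_2\ge n^{-C}$. By \eqref{CW}, there is $\eta=n^{-C_1}$ with
$P(\min_b|B_b(\xi)|\le2\eta)\le\frac12n^{-2}$.

Fix a smooth $\chi\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one
on $[2,\infty)$. Put $\chi_e(v):=\prod_b\chi(e_bv_b/\eta)$ and
$\varphi_e:=\varphi\circ\Xi_e$. By (iii),
$$
\sum_e\chi_e(B)\varphi_e(H)=\varphi(F)\prod_b\chi(|B_b|/\eta).
$$
The expectation of this function at $\xi$ is within $\frac12n^{-2}$ of
$\E\varphi(F(\xi))$.

Let $\pi_e$ be the image of the measure $\chi_e(B(\xi))\cdot P$ under $H(\xi)$. For
$\phi\in C_b^\infty(\R^\ell)$, Cramer's rule gives
$(\partial_a\phi)(H)=J^{-1}\sum_cJ_{ac}\,\partial_c(\phi\circ H)$. Here $c$ runs
over the $\ell$ variables of differentiation, and the $J_{ac}$ are cofactors. On
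the support of $\chi_e(B)$ we have $|J|\ge\eta/C$. One Gaussian integration by
parts in these variables therefore gives
$$
\Bigl|\int\partial_a\phi\,d\pi_e\Bigr|\le n^{C_2}\sup|\phi|.
$$
Consequently, a shift by $h$ changes $\pi_e$ by at most $\ell n^{C_2}|h|$ in total
variation. Let $\tilde\varphi_e$ be a standard mollification of $\varphi_e$ at
scale $n^{-C_2-3}$. Then $\psi(h,v):=\sum_e\chi_e(v)\tilde\varphi_e(h)$ has the
required properties. The bound $|\psi|\le1$ holds because the $\chi_e$ have
disjoint supports.
\end{proof}

\section{The case of one replaced vector}\label{sect-5}

We may and do assume that $2d<s\le2d+1$, and we fix $\tau$ with $1<\tau<s/(2d)$.
For $\sigma\in\mathcal M$ put
$\sigma^{(i)}:=\beta^{\otimes(i-1)}\otimes\sigma\otimes\beta^{\otimes(n-i)}$.

\begin{theorem}\label{T-one}
There is $C=C(d,k,N,s,\tau)$ such that, for every $n$ and every $F\in\PP$ on
$(\R^N)^n$, some index $i$ satisfies
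$$
\|F_*\sigma^{(i)}\|\le Cn^{-\tau}\|\sigma\|_s\qquad\forall\sigma\in\mathcal M .
$$
\end{theorem}

\begin{proof}
Since $\|F_*\sigma^{(i)}\|\le\|\sigma\|_s$, it suffices to prove the assertion with
$C=1$ for all large $n$. Suppose that it fails for a sequence of mappings $F$,
with $n\to\infty$. These mappings are nonconstant, because every
$\sigma\in\mathcal M$ has zero mass. Take $\Phi$ and $I_0$ from Lemma
\ref{L-test}. Along a subsequence, the number of components of $\Phi$ is constant.
These components are moderate and $d$-generated.

Fix a small $\kappa=\kappa(d,s,\tau)$ and a large $K=K(d,k,N)$, to be specified.
By Lemma \ref{L-deg}, along a subsequence there are a $\kappa$-regular family
$u_1,\ldots,u_m$ of degrees at most $d$ and a polynomial mapping $h$ with the
following property. The components of $\Phi-h(q)$ have degree at most $C(d,k)$
and norm at most $n^{-K}$. Below, multiplicative constants may depend on $m$, but
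exponents of $n$ do not.

\emph{Choice of the index.}
Since $\sum_i\sum_a\delta_i(u_a)\le dm$, there is $i\notin I_0$ with
\begin{equation}\label{infl}
\sum_a\delta_i(u_a)\le2dm/n .
\end{equation}
Write $x=(z,y)$, where $z=x_i$ and $y$ stands for the other blocks. Put
$T:=n^{1/(2d)}$ and expand
$$
u_a(z,y)=\sum_{|\gamma|\le d}z^\gamma u_{a,\gamma}(y),\qquad
q_a(Tt,y)=\sum_{|\gamma|\le d}t^\gamma q_{a,\gamma}(y).
$$
Then
$$
q_{a,\gamma}=T^{|\gamma|}Wu_{a,\gamma}\quad(\gamma\ne0),\qquad
q_{a,0}=Wu_{a,0}-\sum_{\gamma\ne0}\Bigl(\int z^\gamma d\beta\Bigr)Wu_{a,\gamma}.
$$
By \eqref{infl}, $[u_{a,\gamma}]\le Cn^{-1/2}=CT^{-d}$ for $\gamma\ne0$. So, by
Lemma \ref{L-W}, all the $q_{a,\gamma}$ are bounded in every
$L^p(\beta^{\otimes(n-1)})$, $p<\infty$.

\emph{Passage to Gaussian variables.}
Choose $\lambda=4^{-l}\in[n^{-\kappa},4n^{-\kappa})$. By \eqref{beta},
$\beta^{\otimes(n-1)}$ is within $n^{-3}$ of the law of $Y=U+\lambda G$, where $U$
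is independent of $G$ and its blocks have norm at most one. Hence
$P(\max_{a,\gamma}|q_{a,\gamma}(Y)|\ge n^\kappa/2)\le2n^{-3}$. Let $\Omega$ be the
event, determined by $U$, that $\|q_{a,\gamma}(U+\lambda\,\cdot)\|_2\le n^\kappa$
for all $a,\gamma$. The first inequality in \eqref{CW} gives
$P(\Omega^c)\le Cn^{-3}$.

Let $\varphi$ be a Borel function with $|\varphi|\le1$. Take $\psi$ from Lemma
\ref{L-test}, put $\Psi:=\psi\circ h$, and define
$$
g(z):=\int\varphi(F(z,y))\,\beta^{\otimes(n-1)}(dy),\qquad
\tilde g(t):=\E\bigl[I_\Omega\,\Psi(q(Tt,Y))\bigr].
$$
For $|t|\le1$, apply Lemma \ref{L-test} conditionally on $U$ and then replace
$\Phi$ by $h(q)$. The latter step costs at most $n^{K_0+C(d,k,N)-K}$. Thus, for
$K$ large enough,
\begin{equation}\label{approx}
|g(Tt)-\tilde g(t)|\le2n^{-2},\qquad|t|\le1 .
\end{equation}

\emph{Smoothness of $\tilde g$.}
Fix $|t|\le1$ and a value of $U$ for which $\Omega$ holds. The Gaussian polynomial
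$p_a:=n^{-2\kappa}q_a(Tt,U+\lambda\,\cdot)$ has $\|p_a\|_2\le1$. Its leading part
is $n^{-2\kappa}\lambda^{\deg u_a}u_{a,0}$. The function $\rho_L$ is homogeneous
and $1$-Lipschitz, and $[u_a-u_{a,0}]\le Cn^{-1/2}$. So regularity shows that $p$
satisfies the hypothesis of Lemma \ref{L-ibp} with $\eta=n^{-(d+4)\kappa}$.

A derivative of order at most $2d+1$ of $t\mapsto\Psi(q(Tt,Y))$ is a sum of
boundedly many terms $(\partial^\gamma\Psi)(q(Tt,Y))\,V$. Here $|\gamma|\le2d+1$,
and $V$ is a product of at most $2d+1$ derivatives in $t$ of the functions
$q_a(Tt,Y)$. Hence $\|V\|_2\le Cn^{(2d+1)\kappa}$. Apply Lemma \ref{L-ibp} to the
function $\Psi(n^{2\kappa}\,\cdot)$ and average over $U$. We find that all
derivatives of $\tilde g$ up to order $2d+1$ are bounded on the unit ball by
$n^{C_1\kappa}$, where $C_1$ depends only on $d$.

\emph{Conclusion.}
Let $Q$ be the Taylor polynomial of $\tilde g$ of degree $2d$ at zero. Then
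$$
|g(Tt)-Q(t)|\le Cn^{C_1\kappa}|t|^s+2n^{-2}\qquad\forall t\in\R^N .
$$
For $|t|\le1$ this follows from \eqref{approx} and $s\le2d+1$. For $|t|>1$ it
follows from $|g|\le1$ and $s>2d$. Every $\sigma\in\mathcal M$ annihilates
$Q(z/T)$, so
$$
\Bigl|\int\varphi(F)\,d\sigma^{(i)}\Bigr|=\Bigl|\int g\,d\sigma\Bigr|
\le\bigl(Cn^{C_1\kappa-s/(2d)}+2n^{-2}\bigr)\|\sigma\|_s .
$$
Choose $\kappa<1/2$ with $C_1\kappa<s/(2d)-\tau$. Since $\tau<2$, the right-hand
side is at most $n^{-\tau}\|\sigma\|_s$ for large $n$. Neither $i$ nor the
constants depend on $\varphi$ or $\sigma$. This contradicts the choice of the
sequence.
\end{proof}

\section{Stability in total variation: general case}\label{sect-6}

\begin{lemma}\label{L-sum}
There is $C=C(d,k,N,s)$ such that, for all $F\in\PP$ and all
$\sigma_1,\ldots,\sigma_n\in\mathcal M$ with $\|\sigma_i\|_s\le\eps$,
\begin{equation}\label{sum}
\sum_{i=1}^n\|F_*\sigma_i^{(i)}\|\le C\eps .
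\end{equation}
If, in addition, all the $\beta+\sigma_i$ are probability measures, then
\begin{equation}\label{near}
\Bigl\|F_*\Bigl(\bigotimes_{i=1}^n(\beta+\sigma_i)-\beta^{\otimes n}\Bigr)\Bigr\|\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $n$ that both left-hand sides are at most
$C\eps\sum_{m\le n}m^{-\tau}$, with $C$ from Theorem \ref{T-one}. This suffices
because $\tau>1$. Let $i$ be the index given by that theorem. For each fixed
$x_i$, the mapping $F$ has degree at most $d$ in the other $n-1$ blocks.

In \eqref{sum}, the $i$th term is at most $C\eps n^{-\tau}$. In all the other
terms $x_i$ has the law $\beta$. Fix a test function for each of them, apply the
induction hypothesis for fixed $x_i$, and integrate.

In \eqref{near}, replace the $i$th factor of $\beta^{\otimes n}$ by
$\beta+\sigma_i$. This costs at most $C\eps n^{-\tau}$. Now $x_i$ has the same law
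under both product measures, and we again apply the induction hypothesis for
fixed $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Map the ball from Doeblin's condition onto the unit ball, separately in each
block. This preserves $\PP$ and $\mathcal M$, and changes $\|\cdot\|_s$ by a
bounded factor. So we may assume that $\nu_i\ge2p\beta$, where
$p=p(\omega,r,N)>0$. Put $\eps:=\max_i\|\mu_i-\nu_i\|_s$. We may assume that
$\eps$ is small, since $\dtv\le2$.

The measure $\min(\beta,\mu_i/(2p))$ is within $\eps/(2p)$ of $\beta$. By Lemma
\ref{L-mom}, there is a law $\beta_i'\le\mu_i/p$ on the unit ball with
$\beta_i'-\beta\in\mathcal M$ and $\|\beta_i'-\beta\|_s\le C\eps$. As in
Nummelin's splitting \cite{Num}, write
$$
\mu_i=p\beta_i'+(1-p)\theta_i,\qquad\text{and put}\qquad
\tilde\mu_i:=p\beta+(1-p)\theta_i .
$$
Let $I$ be a random set containing each index independently with probability $p$.
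It specifies which blocks are drawn from the first component. Conditioning on $I$
and on the blocks outside $I$, we get from \eqref{near} that
\begin{equation}\label{step1}
\Bigl\|F_*\Bigl(\bigotimes_i\mu_i-\bigotimes_i\tilde\mu_i\Bigr)\Bigr\|\le C\eps .
\end{equation}

Next, $\sigma_i:=\tilde\mu_i-\nu_i$ belongs to $\mathcal M$ and
$\|\sigma_i\|_s\le C\eps$. For $t\in[0,1]$, the law $\nu_i^t:=\nu_i+t\sigma_i$
dominates $p\beta$, so $\nu_i^t=p\beta+(1-p)\theta_i^t$ for some law $\theta_i^t$.
With each factor placed in its own block,
$$
\frac d{dt}\bigotimes_i\nu_i^t=\sum_i\sigma_i\otimes\bigotimes_{l\ne i}\nu_l^t
=\frac1p\,\E_I\Bigl[\Bigl(\sum_{i\in I}\sigma_i\otimes\beta^{\otimes(I\setminus\{i\})}\Bigr)
\otimes\bigotimes_{l\notin I}\theta_l^t\Bigr].
$$
Apply \eqref{sum} for fixed $I$ and fixed blocks outside $I$. It shows that the
image of this derivative under $F$ has norm at most $C\eps/p$. Integrating over
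$t$ and adding \eqref{step1}, we obtain \eqref{main}.
\end{proof}

\begin{remark}
The linear dependence in \eqref{main} is optimal, as $F(x)=x_1$ shows. Moments up
to order $d$ must be matched: otherwise some sum $\sum_ix_i^\gamma$ separates the
two samples by the law of large numbers. We do not know the least sufficient
number of moments between $d$ and $2d$.

Doeblin's condition on the $Y_i$ cannot simply be dropped. Let $\nu$ be uniform on
$\{0,\ldots,2d\}$. There are laws $\mu$ on $[0,2d]$, arbitrarily close to $\nu$,
with the same $2d$ moments and a nonzero absolutely continuous component. For
$F=\sum_ix_i$ the distance then tends to $2$.
\end{remark}

\section{Convergence in total variation without Doeblin's condition}\label{sect-7}

The following lemma contains Corollary \ref{C-Doebl}. All cubes have sides
parallel to the axes.

\begin{lemma}\label{L-cubes}
Let the absolutely continuous component of a law $\mu$ have mass $p_*>0$, and let
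$M\ge2d$, $0<\eps<1$. There are uniform laws $\pi_l$ on finitely many cubes,
numbers $p_l>0$ with $\sum_lp_l\ge(1-\eps)p_*$, and a law $\nu\ge\sum_lp_l\pi_l$
with the following properties. The measure $\mu-\nu$ has compact support and
annihilates polynomials of degree at most $M$, and
$\|F_*(\mu^{\otimes n}-\nu^{\otimes n})\|\le\eps$ for all $n$ and all $F\in\PP$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the density of the absolutely continuous component, and let
$\eps'>0$ be small. The averages of $\varrho$ over dyadic cubes converge to
$\varrho$ in $L^1$. So there are finitely many disjoint cubes $K_l$, with averages
$\varrho_l>0$, such that
$$
\sum_l\int_{K_l}\varrho\ge(1-\eps')p_*,\qquad
\int_{K_l}|\varrho-\varrho_l|\le\eps'\int_{K_l}\varrho .
$$
Let $\pi_l$ be uniform on $K_l$. Rescale $K_l$ to the unit cube and apply Lemma
\ref{L-mom} to $\min(1,\varrho/\varrho_l)\pi_l$. We get a law $\mu_l$ on $K_l$
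with the same moments as $\pi_l$ up to order $M$ and with
$\|\mu_l-\pi_l\|\le C\eps'$, where $C=C(M,N)$. For
$p_l:=(1+C\eps')^{-1}\int_{K_l}\varrho$ we have $\sum_lp_l\mu_l\le\mu$. Put
$$
\nu:=\Bigl(\mu-\sum_lp_l\mu_l\Bigr)+\sum_lp_l\pi_l .
$$
Condition on the component from which each block is drawn, and on the values of
the blocks drawn from the common first component. Rescale the remaining blocks to
the unit cube. Theorem \ref{T-main}, with uniform $Y_i$, gives
$\|F_*(\mu^{\otimes n}-\nu^{\otimes n})\|\le C\eps'$. The constant does not depend
on the cubes, because the theorem is uniform in $F$. It remains to take $\eps'$
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-conv}]
It suffices to prove convergence along a subsequence of an arbitrary subsequence.
By Lemma \ref{L-W}, the $L^p$ norms, $2\le p<\infty$, of polynomials of bounded
degree in $X$ are equivalent. Tightness and the Paley--Zygmund inequality
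therefore show that all moments of $F_n(X)$ are bounded. Hence they converge to
those of $\xi$.

Let $f_1,\ldots,f_D$ be the monomials of degree at most $d^{k-1}$ in the components
of $F_n$, including the constant one. By the assumption on $\xi$, their Gram
determinant is bounded away from zero for large $n$. Write $f_a=W_\mu v_a$, so
that $[v_a]\le C$. H\"older's inequality and the equivalence of norms give
${\rm Inf}_i(f_a)\le C\,{\rm Inf}_i(F_n)$. Thus $\delta(v_a)\to0$ in case (b).

Take $D$ copies $x^1,\ldots,x^D$ of the variables, and put
$$
\Theta:=\det\bigl(v_a(x^b)\bigr)_{a,b\le D},\qquad\text{so that}\qquad
W_\mu\Theta=\det\bigl(f_a(x^b)\bigr)_{a,b\le D}.
$$
For independent identically distributed arguments, the second moment of the last
determinant is $D!$ times the Gram determinant of the $f_a$. Hence
$c\le[\Theta]\le C$. Let $\Theta_j$ be the homogeneous parts of $\Theta$. Pass to
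a subsequence along which all the $[\Theta_j]$ converge, and let $j$ be the
largest index with a nonzero limit.

Fix $\eps\in(0,1)$, and take $\nu$ from Lemma \ref{L-cubes} with $M=2d^k$. Then
$W_\nu=W_\mu$ on polynomials of degree at most $d^k$. Let the $Y_i$ be independent
with law $\nu$. Call $i$ \emph{active} if $Y_i$ is drawn from one of the laws
$\pi_l$. This has probability $p:=\sum_lp_l$. Let $\mathcal G$ be generated by the
choices of components and by the inactive $Y_i$. Given $\mathcal G$, the sequence
$Y$ is uniform on a product of cubes and points, hence log-concave. Let
$Y^1,\ldots,Y^D$ be conditionally independent copies of $Y$, and let $\Gamma_n$ be
the conditional Gram matrix of the $f_a(Y)$. Then
\begin{equation}\label{Gram}
D!\,\det\Gamma_n=\E\bigl[(W_\mu\Theta)^2(Y^1,\ldots,Y^D)\,\big|\,\mathcal G\bigr].
\end{equation}

We first discard the parts $\Theta_{j'}$ with $j'>j$. They lie in the $D$th tensor
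power of the span of the homogeneous parts of the $v_a$, and this span has bounded
dimension. Expand $\Theta_{j'}$ in products of elements of a basis of the span
that is orthonormal for $[\,\cdot\,]$. Each $Y^b$ has the same law as $Y$, so
H\"older's inequality and Lemma \ref{L-W} give
$$
\E\,(W_\mu\Theta_{j'})^2(Y^1,\ldots,Y^D)\le C[\Theta_{j'}]^2\to0 .
$$

Given $\mathcal G$, the remaining part $W_\mu(\Theta_0+\ldots+\Theta_j)$ is a
polynomial of degree at most $j$ in independent uniform variables. Expanding it in
Legendre polynomials, we see that its conditional second moment is at least
$c(\eps)Z$. Here $Z$ is the sum of the squared coefficients of those monomials of
$\Theta_j$ that involve only active indices.

In case (a), $p\ge1-\eps$, so $\E([\Theta_j]^2-Z)\le j\eps[\Theta_j]^2$. Hence
$Z\ge\frac12[\Theta_j]^2$ with probability at least $1-2j\eps$.

In case (b), $\E Z\ge p^j[\Theta_j]^2$. Changing the status of the index $i$
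changes $Z$ by at most $\delta_i'$, the sum of the squared coefficients of the
monomials of $\Theta_j$ involving $i$. We have $\sum_i\delta_i'\le C$ and
$\max_i\delta_i'\le C\max_a\delta(v_a)\to0$. By the Efron--Stein inequality, the
variance of $Z$ tends to zero.

In both cases, combine these bounds with \eqref{Gram} and with Markov's inequality
for the trace of $\Gamma_n$. We obtain a number $A$, independent of $n$, such that
for large $n$ all eigenvalues of $\Gamma_n$ lie in $[1/A,A]$ with probability at
least $1-C(d,k)\eps$. On this event we apply Theorem \ref{T-lc} conditionally on
$\mathcal G$. We then return from $Y$ to $X$ by Lemma \ref{L-cubes}. For an
independent standard Gaussian vector $G$ in $\R^k$, this yields
$$
\limsup_{n\to\infty}\dtv\bigl(F_n(X),F_n(X)+\eta G\bigr)
\le C(d,k)\eps+C(d,k,A)\,\eta^{\frac1{k(d-1)+1}} .
$$
By lower semicontinuity, the same bound holds for $\dtv(\xi,\xi+\eta G)$. For fixed
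$\eta>0$, weak convergence implies $\dtv(F_n(X)+\eta G,\xi+\eta G)\to0$. Let
$\eta\to0$ and then $\eps\to0$. We conclude that $\dtv(F_n(X),\xi)\to0$. We also
see that the law of $\xi$ is a limit in total variation of absolutely continuous
laws, so it has a density.
\end{proof}

For $f\in\PP$, the vector $W_\mu f(X)$ is multilinear in the centered vectors
$(X_i^\gamma-\E X_i^\gamma)_{1\le|\gamma|\le d}$. Let $S(f)$ be obtained by
replacing them with independent centered Gaussian vectors having the same
covariance matrix.

\begin{corollary}\label{C-inv}
Let $\mu$ be nonsingular with finite moments of all orders. Let the components of
$f_n\in\PP$ have $[\,\cdot\,]$ bounded and $\delta(\cdot)\to0$. Suppose that no
weak limit point of $S(f_n)$ is concentrated on an algebraic hypersurface. Then
$$
\dtv\bigl(W_\mu f_n(X),S(f_n)\bigr)\to0 .
$$
For $k=1$ it is enough that the variances of $S(f_n)$ be bounded away from zero.
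\end{corollary}

\begin{proof}
We may assume that $d\ge2$ and, by tightness, that $S(f_n)$ converges in law. For
scalar $f$, Theorem 2.2 of \cite{BC19} gives
$|\E\varphi(W_\mu f(X))-\E\varphi(S(f))|\le C[f]^2\delta(f)^{1/2}$ whenever
$\varphi$ and its first three derivatives are bounded by one. Applying this to
linear combinations of the components, we see that $W_\mu f_n(X)$ has the same
limit. Now use Theorem \ref{T-conv}(b) for $W_\mu f_n(X)$ and Theorem
\ref{T-conv}(a) for $S(f_n)$. The last assertion holds because second moments
converge.
\end{proof}

\begin{remark}\label{R-conv}
Absolute continuity is necessary in Theorem \ref{T-conv}(a), among laws $\mu$ not
concentrated on an algebraic hypersurface. Indeed, take $F_n(x)=x_1+h_n$ with
$h_n\to0$. Translations of a measure are continuous in total variation only if the
measure is absolutely continuous.

In (b), it is not enough that some convolution power of $\mu$ be nonsingular. Let
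$X_i=\sqrt{1+\zeta_i}$, where the $\zeta_i$ have the standard Cantor law. The
Fourier transform of $\mu$ has power decay \cite{MS}, so some convolution power of
$\mu$ has a density. But all convolution powers of the Cantor law are singular.
Hence $n^{-1/2}\sum_{i\le n}(X_i^2-\E X_i^2)$ has a singular law for every $n$,
although it converges weakly to a nondegenerate Gaussian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC19} V. Bally, L. Caramellino, Total variation distance between
stochastic polynomials and invariance principles, Ann. Probab. 47 (2019),
3762--3811.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, Algorithms in Real Algebraic
Geometry, 2nd ed., Springer, 2006.

\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for
polynomials over convex bodies in $\R^n$, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{DKK} I. Diakonikolas, D. M. Kane, V. Kontonis, S. Liu, N. Zarifis, Super
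non-singular decompositions of polynomials and their application to robustly
learning low-degree PTFs, arXiv:2404.00529.

\bibitem{HKK} J.-T. Hsieh, D. M. Kane, P. K. Kothari, J. Li, S. Mohanty,
S. Tiegel, Rigorous implications of the low-degree heuristic, arXiv:2601.05850.

\bibitem{Kane} D. M. Kane, A structure theorem for poorly anticoncentrated
polynomials of Gaussians and applications to the study of polynomial threshold
functions, Ann. Probab. 45 (2017), 1612--1679. Numbering as in arXiv:1204.0543.

\bibitem{Kane2} D. M. Kane, A pseudorandom generator for polynomial threshold
functions of Gaussian with subpolynomial seed length, arXiv:1210.1280.

\bibitem{Kos18} E. Kosov, Fractional smoothness of images of logarithmically
concave measures under polynomials, J. Math. Anal. Appl. 462 (2018), 390--406.

\bibitem{Kos26} E. Kosov, Absolute continuity of two-dimensional polynomial random
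vectors, arXiv:2608.03922.

\bibitem{KZ} E. Kosov, A. Zhukova, Improved bounds for the total variation
distance between stochastic polynomials, arXiv preprint, August 2023.

\bibitem{KZ26} E. Kosov, A. Zhukova, Nondegeneracy and regularity of polynomial
pushforwards, arXiv:2608.01516.

\bibitem{MS} C. Mosquera, P. Shmerkin, Self-similar measures: asymptotic bounds
for the dimension and Fourier decay of smooth images, Ann. Acad. Sci. Fenn. Math.
43 (2018), 823--834.

\bibitem{MOO} E. Mossel, R. O'Donnell, K. Oleszkiewicz, Noise stability of
functions with low influences: invariance and optimality, Ann. of Math. 171
(2010), 295--341.

\bibitem{NNP} I. Nourdin, D. Nualart, G. Poly, Absolute continuity and convergence
of densities for random vectors on Wiener chaos, Electron. J. Probab. 18 (2013),
no. 22.

\bibitem{NP13} I. Nourdin, G. Poly, Convergence in total variation on Wiener
chaos, Stochastic Process. Appl. 123 (2013), 651--674.

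\bibitem{NP15} I. Nourdin, G. Poly, An invariance principle under the total
variation distance, Stochastic Process. Appl. 125 (2015), 2190--2205.

\bibitem{NP16} I. Nourdin, G. Poly, Convergence in law implies convergence in
total variation for polynomials in independent Gaussian, Gamma or Beta random
variables, arXiv:1305.2766.

\bibitem{Nual} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed.,
Springer, 2006.

\bibitem{Num} E. Nummelin, A splitting technique for Harris recurrent Markov
chains, Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

\bibitem{P52} Yu. V. Prokhorov, A local theorem for densities, Dokl. Akad. Nauk
SSSR 83 (1952), 797--800.

\bibitem{Zol} V. M. Zolotarev, Modern Theory of Summation of Random Variables,
VSP, 1997.

\end{thebibliography}

\end{document}
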